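\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{quest}[thm]{PROBLEM}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{On Lytchak's theorem about contractible orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, by lifting a single homotopy, that a contractible smooth orbifold
has no singular points.
\end{abstract}

\maketitle

\section{Introduction}

We recall the standard definitions from \cite{Davis,Hae}. Let $X$ be a smooth,
effective orbifold of dimension $n$, which we may take to be connected. The
group $G=O(n)$ acts on the orthonormal frame bundle $M$ of a Riemannian metric
on $X$. The stabilizers are the local groups of $X$. They are finite, and $X$
is a manifold exactly when they are all trivial. Let $E\to E/G$ be the
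universal principal $G$-bundle over the infinite Grassmannian. The homotopy
groups of $X$ are those of its classifying space $\hat X=(M\times E)/G$, and
$X$ is called \emph{contractible} if they vanish. Since $\hat X$ has the
homotopy type of a CW complex, this just says that $\hat X$ is contractible.
(For orientable $X$, the oriented frames and the group $SO(n)$ give the same
space $\hat X$.)

A question of Davis \cite{Davis} was settled by the following theorem of
Lytchak \cite{Lyt}. The purpose of this note is to give it a shorter proof.

\begin{thm}\label{main}
Every contractible smooth orbifold $X$ is a manifold.
\end{thm}

\begin{proof}
Let $\Gamma$ be a cyclic subgroup of the stabilizer of a point $p\in M$. The
projection $\pi\colon E/\Gamma\to E/G$ is a fibre bundle whose fibre is the
manifold $G/\Gamma$. Since $\Gamma$ fixes $p$, the map $\pi$ factors as
\[
E/\Gamma\longrightarrow \hat X\longrightarrow E/G,
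\qquad \Gamma e\longmapsto G(p,e)\longmapsto Ge .
\]
Hence $\pi$ is null-homotopic. Lifting a null-homotopy, we deform the identity
of $E/\Gamma$ to a map with values in a single fibre. Therefore
$H_k(E/\Gamma;\Z)=0$ for $k>\dim G$. But $E/\Gamma$ is a $K(\Gamma,1)$, so
$H_k(E/\Gamma;\Z)\cong\Gamma$ for every odd $k$. Thus $\Gamma$ is trivial, and
so are all stabilizers.
\end{proof}

Two textbook facts were used. First, a fibre bundle over a paracompact base
has the homotopy lifting property \cite[Section 2.7]{Spa}. Second, for a
finite cyclic group $\Gamma$, a $K(\Gamma,1)$ has integral homology $\Gamma$
in each odd degree. Indeed, the infinite lens space has one cell in each
dimension, and its boundary maps are alternately $0$ and $|\Gamma|$
\cite[Examples 1B.4 and 2.43]{Hat}.

The proof in \cite{Lyt} first orients $X$ and shows that every orbit map from
$SO(n)$ to the oriented frame bundle is a homotopy equivalence. It then orients
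the quotient of $SO(n)$ by a stabilizer and computes the degree of the quotient
map in top cohomology. The argument above needs no orientations, no degree and
no information about the topology of the frame bundle.

Theorem \ref{main} also follows from Quillen's work on equivariant cohomology
\cite[Corollary 7.8]{Qui}. The relevant special case has a direct proof by
Amann, Lange and Radeschi \cite[Section 3]{ALR}, condensed in
\cite[Section 2]{LR}, and this is the argument closest to ours. It also plays
the finite dimension of $G/\Gamma$ against the cohomology of a cyclic group,
but does so through a Leray--Serre spectral sequence, after checking that the
monodromy is trivial. The use of a compact Lie group for such a purpose goes
back to Mazur and Swan \cite{Swan}, and it is classical that $B\Gamma\to BG$ is
not null-homotopic for non-trivial $\Gamma$. For $|\Gamma|=2$, the
factorization through $\hat X$ is combined with Stiefel--Whitney classes in
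\cite[Lemma 4.1]{LR}, following Lytchak and Wilking \cite{LW}. Our contribution
is only the observation that this factorization and the lifting of one homotopy
prove the whole theorem.

If one starts from Haefliger's classifying space of a groupoid \cite{Hae}, then
even the metric and the frame bundle can be dispensed with. This gives the
following extension, which bears on the question about \'etale groupoids in
\cite{Lyt}.

\begin{prop}\label{groupoid}
Let $\cG$ be the groupoid of germs of a pseudogroup of local diffeomorphisms
of a smooth $n$-manifold. If the classifying space $B\cG$ is weakly
contractible, then all isotropy groups of $\cG$ are torsion-free.
\end{prop}

\begin{proof}
Passing to an equivalent groupoid changes neither the isotropy groups nor the
weak homotopy type of $B\cG$. So we may assume that the manifold is a disjoint
union of open subsets of $\R^n$. Then the Jacobi matrix defines a continuous
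homomorphism $J$ from $\cG$ to $G=GL(n,\R)$.

Let $\Gamma$ be a finite cyclic subgroup of an isotropy group. If $g\in\Gamma$
has order $m$ and $J(g)=1$, then the average
$h=\frac1m(\mathrm{id}+g+\dots+g^{m-1})$ is an invertible germ with
$h\circ g=h$, so $g=\mathrm{id}$. Thus $J$ embeds $\Gamma$ into $G$. The
induced map $B\Gamma\to BG$ factors through $B\cG$, and is therefore
null-homotopic. Up to homotopy equivalence, this map is the projection
$E/\Gamma\to E/G$, where $E$ is now universal for $GL(n,\R)$. Its fibre
$G/\Gamma$ is again a manifold, and the proof of Theorem \ref{main} shows that
$\Gamma$ is trivial.
\end{proof}

Proposition \ref{groupoid} does not exclude infinite isotropy groups, and the
method says nothing about non-smooth orbifolds. Nor does it recover the known
quantitative forms of Theorem \ref{main}: an $n$-dimensional orbifold is a
manifold as soon as it is $(2n-2)$-connected, by the published version of
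\cite{Lyt}, and even as soon as it is $n$-connected, by \cite{LR}. The proof of
the latter result goes through the singular strata. This suggests a final
question.

\begin{quest}
Is there a comparably short proof that an $n$-connected orbifold of dimension
$n$ is a manifold?
\end{quest}

\end{document}
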